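# An elementary proof that Bishop operators have hyperinvariant subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chamizo, Gallardo-Gutiérrez, Monsalve-López and Ubis proved that the Bishop operator $T_\alpha$ has a non-trivial closed hyperinvariant subspace in $L^p[0,1)$, under a condition on the continued fraction of $\alpha$. The condition was recently removed by means of the Haagerup–Schultz theorem on $\mathrm{II}_1$ factors. We give a short, self-contained proof for every irrational $\alpha$ and every $1\le p\le\infty$. It uses only Fourier series and elementary complex analysis.

## 1. Introduction

For an irrational $\alpha\in(0,1)$, the Bishop operator on the complex space $L^p=L^p[0,1)$ is
$$T_\alpha h(t)=t\,h(\{t+\alpha\}).$$
A closed subspace is *hyperinvariant* for $T_\alpha$ if it is invariant under every bounded operator commuting with $T_\alpha$.

### Known results

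Davie [5] found non-trivial hyperinvariant subspaces when $\alpha$ is not a Liouville number. MacDonald [10] treated more general weights, and Flattot [7] reached some Liouville numbers. The main theorem of Chamizo, Gallardo-Gutiérrez, Monsalve-López and Ubis [3, Theorem 3.7] gives such a subspace in $L^p$, $1\le p\le\infty$, whenever the denominators $q_j$ of the convergents of $\alpha$ satisfy
$$\log q_{j+1}=O\big(q_j/(\log q_j)^3\big).$$
Its proof combines a chain of continued fraction estimates with a theorem of Atzmon [1], which rests on the regularity of Beurling algebras. The same paper shows that Atzmon's theorem cannot be applied unless $\log q_{j+1}=O(q_j/\log q_j)$.

In December 2026, Gallardo-Gutiérrez and Monsalve-López [8] (for $p=2$) and, independently, Tcaciuc [11] (for $1\le p<\infty$) removed the condition on $\alpha$. Both proofs lift the operator to a $\mathrm{II}_1$ factor, use its Brown measure, apply the deep theorem of Haagerup and Schultz [9], and then descend to the original space. They cover all ergodic weighted translations with a bounded log-integrable weight, a generality that we do not claim.

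### What is new

We give an elementary proof of the following statement. It contains the main theorem of [3] and the results of [8, 11] on $T_\alpha$.

**Theorem.** *Let $\alpha\in(0,1)$ be irrational. There are non-zero $f,g\in L^\infty$ such that*
$$\int_0^1 (Sf)\,g\,dt=0$$
*for every $1\le p\le\infty$ and every bounded operator $S$ on $L^p$ that commutes with $T_\alpha$. Consequently, $T_\alpha$ has a non-trivial closed hyperinvariant subspace in $L^p$ for every $1\le p\le\infty$.*

The proof uses no continued fractions, Banach algebras or von Neumann algebras, and it quotes no invariant subspace theorem. It makes no case distinction on $\alpha$ or $p$. The functions $f$ and $g$ are given by explicit series.

The idea is as follows. The arguments in [3, 5, 7] need the Birkhoff sums $L_n(t)$ of $1+\log t$ to be *small*, and this forces a condition on $\alpha$. We only need them to be *nearly linear in $n$* at each dyadic scale, which holds for every $\alpha$ (Lemma 1). The linear parts are absorbed by the inequality $1+x\le e^x$ (Lemma 2).

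Several ingredients have a history. Building vectors from iterates of a characteristic function is the method of Davie [5], which goes back to Wermer [12]. Entire functions of small exponential type were used to produce invariant subspaces of weighted shifts by Atzmon [2] and by Domar [6], who treated weights with odd logarithm. Infinite products of dilates of $(\sin z)/z$ are classical; see Ingham [4]. No result from these papers is used below.

### Notation

We identify $[0,1)$ with $\mathbb R/\mathbb Z$ and write $\chi_m(t)=e^{2\pi imt}$. For a sequence $(L_n)_{n\in\mathbb Z}$ and $k\ge0$, define its *slope* and *deviation* at scale $2^k$ by
$$a_k=2^{-k}L_{2^k},\qquad D_k=\max_{|n|\le 2^k}|L_n-na_k|.$$
Taking $n=2^k$ in the definition of $D_{k+1}$ gives
$$2^k|a_k-a_{k+1}|\le D_{k+1}.\tag{1}$$
By the triangle inequality, for every constant $c$,
$$D_k\le 2\max_{|n|\le2^k}|L_n-cn|.\tag{2}$$
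We call the sequence **nearly linear** if
$$\sum_{k\ge0}2^{-k}D_k<\infty\qquad\text{and}\qquad a_k\to0.$$

## 2. Birkhoff sums are nearly linear

Let $\alpha$ be any irrational number. The Birkhoff sums of $\varphi\in L^1$ are
$$L_n(t)=\sum_{0\le l<n}\varphi(t+l\alpha)\quad(n\ge0),\qquad L_n(t)=-\sum_{n\le l<0}\varphi(t+l\alpha)\quad(n<0).$$
We consider functions satisfying
$$\varphi\in L^2,\qquad \hat\varphi(0)=0,\qquad \hat\varphi(m)=O(|m|^{-3/4}).\tag{H}$$

The function $\varphi(t)=1+\log t$ satisfies (H). It lies in $L^2$ and has mean zero. For $m\ne0$, integration by parts and the bound $|1-\chi_m(t)|\le 2\min(1,\pi|m|t)\le2(\pi|m|t)^{1/4}$ give
$$|\hat\varphi(m)|\le\frac1{2\pi|m|}\int_0^1\frac{|1-\chi_m(t)|}{t}\,dt\le 4(\pi|m|)^{-3/4}.$$

**Lemma 1.** *If $\varphi$ satisfies (H), then $(L_n(t))_{n\in\mathbb Z}$ is nearly linear for almost every $t$.*

*Proof.* For any $\varphi\in L^1$, put $\beta_k(\varphi)=2^{-k}\int_0^1D_k(t)\,dt$. This is a seminorm, and (2) with $c=0$ gives
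$$\beta_k(\varphi)\le4\|\varphi\|_1.\tag{3}$$
We show that (H) implies $\sum_k\beta_k(\varphi)<\infty$.

*One frequency.* For $m\neq0$, write $m\alpha\equiv\theta_m \pmod 1$ with $0<|\theta_m|<\frac12$, and define $\kappa_m>1$ by $|\theta_m|=2^{-\kappa_m}$. The Birkhoff sums of $\chi_m$ are geometric sums with ratio $e^{2\pi i\theta_m}$. Hence
$$|L_n|\le\frac1{2|\theta_m|}\qquad\text{and}\qquad|L_n-n\chi_m|\le2\pi n^2|\theta_m|.$$
Inserting each of these bounds in (2), we obtain
$$\beta_k(\chi_m)\le4\pi\cdot2^{-|k-\kappa_m|}.\tag{4}$$

*One block of frequencies.* Let $j\ge1$, and let $P$ be a trigonometric polynomial with frequencies $0<|m|<2^j$. Suppose that two such frequencies have $\kappa_m,\kappa_{m'}>j+1$. Then $m'\theta_m-m\theta_{m'}$ is an integer of modulus less than $1$, so it is zero. Thus $\theta_m/\theta_{m'}=m/m'$, and $|\kappa_m-\kappa_{m'}|<j$.

Therefore all these $\kappa_m$ lie in the union of $[1,j+1]$ and one other interval of length $j$. At most $8j$ integers $k$ are within distance $j$ of this union, and for them we use (3). For all other $k$ we use (4) and $|\hat P(m)|\le\|P\|_1$. This gives
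$$\sum_k\beta_k(P)\le32j\|P\|_1+4\pi\|P\|_1\sum_{0<|m|<2^j}\ \sum_{k:\,|k-\kappa_m|>j}2^{-|k-\kappa_m|}\le32(j+\pi)\|P\|_1 .$$

*Summing the blocks.* Write $\varphi=\sum_{j\ge1}P_j$ in $L^2$, where $P_j$ is the part of the Fourier series with $2^{j-1}\le|m|<2^j$. By (H) and Parseval's identity, $\|P_j\|_1\le\|P_j\|_2=O(2^{-j/4})$. Each seminorm $\beta_k$ is continuous by (3), so
$$\sum_k\beta_k(\varphi)\le\sum_j32(j+\pi)\|P_j\|_1<\infty .$$
Hence $\sum_k2^{-k}D_k(t)<\infty$ almost everywhere.

By (1), it follows that $a_k(t)$ converges almost everywhere. The limit is zero because $\|a_k\|_1\to0$. Indeed, this holds for each $\chi_m$ with $m\ne0$, whose Birkhoff sums are bounded. It extends to $\varphi$ because the linear maps $\varphi\mapsto a_k$ are contractions of $L^1$. ∎

## 3. An entire function

**Lemma 2.** *Let $(L_n)$ be a nearly linear real sequence. There are an entire function $F$ with $F(0)=1$ and a constant $C$ such that*
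$$|F(n+z)|\le \frac{C}{1+n^2}\,e^{L_n+|z|}\qquad(n\in\mathbb Z,\ z\in\mathbb C).\tag{5}$$

*Proof.* *The factors.* For $-1\le s\le1$, put
$$\Phi_s(z)=(1+sz)\,\frac{\sin6z}{6z},\qquad \psi_s(x)=\begin{cases}sx,&|x|\le1,\\-1,&|x|>1.\end{cases}$$
For real $x$ we have $|\Phi_s(x)|\le e^{\psi_s(x)}$. Indeed, $0\le1+sx\le e^{sx}$ if $|x|\le1$, and $|\Phi_s(x)|\le\frac13$ if $|x|>1$.

From $\Phi_s(z)=\int_0^1\cos(6rz)\,dr+\frac s6\sin6z$ we get $|\Phi_s'(z)|\le4e^{6|\operatorname{Im}z|}$. So, for real $x$ and complex $z$,
$$|\Phi_s(x+z)-\Phi_s(x)|\le4|z|e^{6|z|}.\tag{6}$$
Since $\psi_s\ge-1$ and $4e<11$, it follows that
$$|\Phi_s(x+z)|\le e^{\psi_s(x)}\big(1+11|z|e^{6|z|}\big)\le e^{\psi_s(x)+17|z|}.\tag{7}$$

*The product.* For $j\ge0$, set
$$N_j=\lceil D_{j+1}\rceil+2(j+1),\qquad s_j=\frac{2^j(a_j-a_{j+1})}{N_j}.$$
Then $|s_j|\le1$ by (1), and $\sum_j2^{-j}N_j<\infty$. Let $J\ge0$ be the least integer with $17\sum_{j\ge J}2^{-j}N_j\le1$, and define
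$$F(z)=\prod_{j\ge J}\Phi_{s_j}(2^{-j}z)^{N_j}.$$
By (6) with $x=0$, the product converges locally uniformly. Thus $F$ is entire and $F(0)=1$. By (7),
$$|F(n+z)|\le e^{\Psi_n+|z|},\qquad\text{where}\quad\Psi_n=\sum_{j\ge J}N_j\,\psi_{s_j}(2^{-j}n).$$

The $j$-th term of $\Psi_n$ is $n(a_j-a_{j+1})$ if $2^j\ge|n|$, and $-N_j$ otherwise. Since $a_j\to0$, the tail of this series telescopes. If $|n|>2^J$, choose $k>J$ with $2^{k-1}<|n|\le2^k$. Then
$$\Psi_n\le na_k-N_{k-1}\le (L_n+D_k)-(D_k+2k)\le L_n-\log(1+n^2).$$
Only finitely many $n$ remain, so $C=\sup_n(1+n^2)e^{\Psi_n-L_n}$ is finite. This proves (5). ∎

The formulas show that if the $L_n$ depend measurably on a parameter $t$, then so do $C$ and each value $F(z)$.

## 4. An entire orbit

**Lemma 3.** *Let $\alpha$ be irrational, and let $\varphi$ be real, bounded above, and satisfy (H). For either choice of sign, let*
$$Wh(t)=\pm e^{\varphi(t)}h(t+\alpha).$$
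*There are an entire function $X:\mathbb C\to L^\infty$ and a constant $K$ such that*
$$X(0)\ne0,\qquad WX(z)=X(z+1),\qquad\|X(z)\|_\infty\le Ke^{|z|}.$$

*Proof.* The map $W$ is bounded on $L^\infty$. It is also a bijection on the space of all measurable functions, with $W^nh(t)=(\pm1)^ne^{L_n(t)}h(t+n\alpha)$ for all $n\in\mathbb Z$. Hence
$$|(W^{-n}h)(t+n\alpha)|=e^{-L_n(t)}|h(t)|.\tag{8}$$

For almost every $t$, Lemmas 1 and 2 give an entire function $F_t$ and a constant $C_t$ for the sequence $(L_n(t))$. Choose a constant $C$ and a set $B$ of positive measure on which $C_t\le C$. Choose $R$ so that
$$\sum_{|n|>R}\frac{C}{1+n^2}<1.$$
Since $\alpha$ is irrational, we can intersect $B$ with a short interval, keeping its measure positive, so that $B\cap(B+n\alpha)=\emptyset$ for $0<|n|\le R$.

Let $h_z(t)=F_t(z)$ for $t\in B$, and $h_z(t)=0$ otherwise. Define
$$X(z)=\sum_{n\in\mathbb Z}W^{-n}h_{n+z}.$$
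By (5) and (8), the $n$-th term vanishes outside $B+n\alpha$ and is bounded by $Ce^{|z|}/(1+n^2)$. Each term is entire in $z$ for fixed $t$. The bound is uniform in $t$, so by Cauchy's estimates its Taylor series converges in $L^\infty$. Thus each term is an entire $L^\infty$-valued function. The sum converges locally uniformly, so $X$ is entire and $\|X(z)\|_\infty\le Ke^{|z|}$.

Shifting the index of summation gives $WX(z)=X(z+1)$.

Finally, consider $X(0)$ on $B$. The term $n=0$ equals $1$, the terms with $0<|n|\le R$ vanish, and the remaining terms have total modulus less than $1$. So $X(0)\ne0$. ∎

## 5. Proof of the Theorem

Let $\varphi(t)=1+\log\{t\}$ and $T=eT_\alpha$, and write $\langle h,v\rangle=\int_0^1hv\,dt$. For $h\in L^1$ and $v\in L^\infty$ we have $\langle Th,v\rangle=\langle h,T'v\rangle$, where
$$Th(t)=e^{\varphi(t)}h(t+\alpha),\qquad T'v(t)=e^{\varphi(t-\alpha)}v(t-\alpha).$$

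Apply Lemma 3 to $T$, and also to $-T'$ (with $-\alpha$ and $\varphi(\cdot-\alpha)$ in place of $\alpha$ and $\varphi$). We get entire functions $X,Y:\mathbb C\to L^\infty$, with norms $O(e^{|z|})$, such that
$$TX(z)=X(z+1),\qquad T'Y(z)=-Y(z+1).$$
Moreover, $f=X(0)$ and $g=Y(0)$ are non-zero.

Let $1\le p\le\infty$, and let $S$ be a bounded operator on $L^p$ commuting with $T_\alpha$. Since $L^\infty\subset L^p\subset L^1$ continuously, the function
$$u(z)=\langle SX(z),Y(-z)\rangle$$
is entire and $O(e^{2|z|})$. It satisfies
$$u(z+1)=\langle TSX(z),Y(-z-1)\rangle=\langle SX(z),T'Y(-z-1)\rangle=-u(z).$$

Let $m$ be an odd integer. Then $u(z)e^{-\pi imz}$ has period $1$, so Cauchy's theorem gives, for every real $b$,
$$\int_0^1u(x)e^{-\pi imx}\,dx=\int_0^1u(x+ib)e^{-\pi im(x+ib)}\,dx=O\big(e^{2|b|+\pi mb}\big).$$
Since $2<\pi$, letting $mb\to-\infty$ shows that the integral is zero. As $m$ runs through the odd integers, these integrals are all the Fourier coefficients of the continuous $1$-periodic function $u(x)e^{-\pi ix}$. Hence $u$ vanishes on $\mathbb R$, and
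$$\langle Sf,g\rangle=u(0)=0 .$$

Let $M$ be the closure in $L^p$ of the linear space $\{Sf: S\text{ bounded on }L^p,\ ST_\alpha=T_\alpha S\}$. It is hyperinvariant for $T_\alpha$, it contains $f\neq0$, and it is annihilated by the non-zero continuous functional $\langle\,\cdot\,,g\rangle$. Therefore $\{0\}\ne M\ne L^p$. ∎

**Remark.** There is no conflict with the obstruction in [3, Theorem 4.1]. That result says that, for extreme Liouville numbers $\alpha$ and $p<\infty$, the series $\sum_{n\in\mathbb Z}\log(1+\|T^nh\|_p)/(1+n^2)$ diverges for every $h\ne0$. Our proof does not need this series to converge. It needs only that the orbits of $f$ and $g$ are interpolated by entire functions of small exponential type.
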